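\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\textit{#1}}}}
\newcommand{\lm}{\lambda}
\newcommand{\KX}{\overline{X}}
\newcommand{\groth}{\overline{s}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\threeone}{{\bf 3}+{\bf 1}}
\DeclareMathOperator{\ao}{ao}
\DeclareMathOperator{\sh}{sh}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
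\numberwithin{equation}{section}

\title[Kromatic symmetric functions and subvarieties of Grassmannians]{Chromatic and Kromatic symmetric functions as classes of subvarieties of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chromatic symmetric function, Kromatic symmetric function, Grassmannian, $K$-theory, Hodge index theorem, Lyndon word}
\subjclass{05E05, 05E14, 14M15, 05C15}

\begin{document}

\begin{abstract}
Gasharov (1996) proved that the chromatic symmetric function $X_G$ of a claw-free incomparability graph is Schur-positive. Crew, Pechenik, and Spirkl (2023) lifted this theorem to the \emph{Kromatic symmetric function} $\KX_G$, and asked for a subvariety of the Grassmannian with cohomology class $X_G$ and structure sheaf class $\KX_G$. We settle their problem.

If reducible varieties are allowed, a solution always exists. We construct it as a union of intersections of Schubert varieties, indexed by Lyndon words in Grothendieck $P$-tableaux. In contrast, no graph has an irreducible or even an equidimensional solution in a large Grassmannian, and components of arbitrarily high codimension are unavoidable. Our main result is that irreducibility already fails in cohomology. For each fixed $K$, and for almost every claw-free incomparability graph $G$, any effective cycle representing a multiple of $X_G$ has more than $K$ components. Some unit interval graphs have the same property. We also find the largest class of graphs, closed under induced subgraphs and clique blow-ups, for which a multiple of $X_G$ is always the class of an irreducible variety.
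\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} $X_G$, defined by R.~Stanley \cite{stanley}, counts proper colorings of a graph $G$ according to the sizes of their color classes. Much of its theory concerns positivity for \emph{claw-free incomparability graphs}, a family that includes the unit interval graphs. For these graphs, V.~Gasharov \cite{gash} proved that $X_G$ is Schur-positive, and T.~Hikita \cite{hikita} proved the stronger $e$-positivity conjectured by R.~Stanley--J.~Stembridge \cite{stanley.stembridge}. A $q$-refinement of $e$-positivity was recently obtained in \cite{openai}, while Schur-positivity is now known to fail for general claw-free graphs \cite{matherne.morales,prajapati}.

Schur-positivity has a classical geometric source: the cohomology class of any subvariety of a \emph{Grassmannian} is a nonnegative sum of Schubert classes, which are represented by Schur functions. With this in mind, L.~Crew--O.~Pechenik--S.~Spirkl \cite{CPS} introduced a $K$-theoretic analogue of $X_G$, the \emph{Kromatic symmetric function} $\KX_G$. They proved that, when $G$ is a claw-free incomparability graph, $\KX_G$ is a nonnegative sum of \emph{symmetric Grothendieck functions}, the representatives of Schubert structure sheaves. They took this as evidence that Gasharov's theorem has a topological explanation. Their central open problem \cite[Section~3.4]{CPS} asks, for each such $G$, for a subvariety $V_G$ of the Grassmannian whose cohomology class is $X_G$ and whose structure sheaf class is $\KX_G$. The combinatorics of $\KX_G$ has since been developed in, for example, \cite{marberg,pierson,kulkarni.pierson}, but we know of no progress on this problem.

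Classes of \emph{irreducible} varieties satisfy much more than positivity. In $K$-theory, M.~Brion \cite{brion} showed that the Schubert coefficients of a variety with rational singularities alternate in sign. In cohomology, the Hodge index theorem imposes log-concavity. J.~Huh \cite{huh} determined, up to multiples, the classes of irreducible subvarieties of a product of two projective spaces, and I.~Coskun--J.~Ross \cite{coskun.ross} did the same for Grassmannians of $2$-planes. (Related inequalities for the \emph{monomial} coefficients of $X_G$ are studied in \cite{MMS}.) One should therefore expect the answer to depend on whether $V_G$ has to be irreducible.

In this paper, we solve the problem under both readings. First, we construct a reduced but reducible $V_G$ for every claw-free incomparability graph $G$ (Theorem~\ref{thm:exist}). Its pieces are indexed by \emph{Lyndon words} in the tableaux of \cite{CPS}. Next, we show that a construction of this kind cannot be avoided. For every graph $G$, any subvariety of a large Grassmannian with structure sheaf class $\KX_G$ has components of different dimensions (Theorem~\ref{thm:notpure}), and their codimensions grow without bound as the Grassmannian grows (Theorem~\ref{thm:unbounded}). No hypothesis on singularities is needed. Changing the signs in $\KX_G$ to make them alternate helps only when $G$ has no edges.

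One might still hope that $\KX_G$ is merely the wrong lift, and that $X_G$ is the class of a natural irreducible variety. Our main result (Theorem~\ref{thm:main}) rules this out. For every $K$, almost all claw-free incomparability graphs have the property that no multiple of $X_G$ is a positive combination of the classes of $K$ irreducible subvarieties. There are also unit interval graphs with this property. Thus Gasharov's theorem cannot be explained by attaching to each graph an irreducible subvariety of the Grassmannian, or any bounded number of them. Along the way, we show that a graph has irreducible representatives for all clique blow-ups of all its induced subgraphs exactly when it has no induced claw, $4$-vertex path, or $4$-cycle (Corollary~\ref{cor:hereditary}).

Our construction takes the positivity theorem of \cite{CPS} as input, so it does not give a new proof of Gasharov's theorem. We also do not settle the conjecture of \cite{CPS} that $\KX_G$ distinguishes trees.

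{\bf The rest of the paper has four sections.} Section~\ref{sec:background} collects what we need about symmetric functions and graphs (Section~\ref{sec:sym}), Schubert calculus (Section~\ref{sec:schubert}), and general translates (Section~\ref{sec:translates}). Section~\ref{sec:K} treats the structure sheaf class: we construct $V_G$ and then show that its shape is forced. Section~\ref{sec:cohomology} treats the cohomology class and contains the main theorem. Section~\ref{sec:problems} lists two further problems.

\section{Background}\label{sec:background}

All graphs are finite, simple, and nonempty, and $n$ always denotes the number of vertices of $G$. We work over $\CC$. A \newword{subvariety} is a reduced closed subscheme, not necessarily irreducible.

\subsection{Symmetric functions and graphs}\label{sec:sym}

Our notation follows \cite{CPS}. We write $e_\lm$ and $s_\lm$ for the elementary and Schur functions, and we allow symmetric power series of unbounded degree.

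The \newword{chromatic symmetric function} of $G$ is $X_G=\sum_\kappa\prod_v x_{\kappa(v)}$, summed over proper colorings $\kappa$ by positive integers. The coefficients of $X_G$ in the $e$-basis sum to $\ao(G)$, the number of acyclic orientations of $G$ \cite[Theorem~3.3]{stanley}.

Given positive integers $\alpha(v)$ for $v\in V(G)$, the \newword{clan graph} $C_\alpha(G)$ is obtained by replacing each vertex $v$ with a clique of size $\alpha(v)$, two cliques being completely joined if the corresponding vertices are adjacent. The \newword{Kromatic symmetric function} counts colorings by nonempty finite sets in which neighbors receive disjoint sets. Equivalently,
\begin{equation}\label{eq:clan}
\KX_G=\sum_\alpha \frac{X_{C_\alpha(G)}}{\alpha!},\qquad\text{where }\alpha!=\prod_v\alpha(v)!.
\end{equation}
Its terms of lowest degree form $X_G$.

The \newword{incomparability graph} of a poset $P$ has an edge for each pair of incomparable elements. It has no induced \newword{claw} $K_{1,3}$ exactly when $P$ is $(\threeone)$-free. Claw-free incomparability graphs are closed under taking clan graphs. We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices. Clan graphs of paths are unit interval graphs.

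The \newword{symmetric Grothendieck function} of a partition $\lm$ is
\begin{equation}\label{eq:groth}
\groth_\lm=\sum_T(-1)^{|T|-|\lm|}x^T,
\end{equation}
summed over semistandard set-valued tableaux $T$ of shape $\lm$, where $|T|$ is the total number of entries \cite{buch}. A set-valued column of height $m$ is a finite set cut into $m$ nonempty consecutive blocks. Hence $\groth_{1^m}=\sum_{j\ge m}(-1)^{j-m}\binom{j-1}{m-1}e_j$, and binomial inversion gives
\begin{equation}\label{eq:e}
e_j=\sum_{m\ge j}\binom{m-1}{j-1}\groth_{1^m}.
\end{equation}

\begin{theorem}[{\cite[Section~3.4]{CPS}}]\label{thm:CPS}
Let $G$ be the incomparability graph of a $(\threeone)$-free poset $P$, and let $\mathcal T$ be the set of Grothendieck $P$-tableaux of all shapes. Then
\[
\KX_G=\sum_{T\in\mathcal T}\groth_{\sh(T)}.
\]
\end{theorem}

We will not need the definition of these tableaux. We use only that each has at least $n$ cells and that there are finitely many of each size. (The existence of such an expansion also follows from Equation~\eqref{eq:clan}, Gasharov's theorem, and the Grothendieck-positivity of Schur functions \cite{lenart}.)

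\subsection{Schubert calculus}\label{sec:schubert}

Let $\Gamma_{k,N}=\Gr_k(\CC^N)$ be the \newword{Grassmannian} of $k$-planes in $\CC^N$, where $N>k$, and let $\Gamma_k=\bigcup_N\Gamma_{k,N}=\Gr_k(\CC^\infty)$. A \newword{flag} is a sequence $\varphi=(\varphi_1,\varphi_2,\dots)$ of linear functionals on $\CC^\infty$ such that, for every $N$, the first $N$ of them restrict to a basis of $(\CC^N)^*$. For $\lm$ with at most $k$ parts, the \newword{Schubert variety} is
\[
\Omega_\lm(\varphi)=\{\Lambda\in\Gamma_k:\dim(\Lambda\cap\ker\varphi_1\cap\dots\cap\ker\varphi_{k-i+\lm_i})\ge i\text{ for }1\le i\le k\}.
\]
For longer $\lm$, we set $\Omega_\lm(\varphi)=\emptyset$. The set $\Omega_\lm(\varphi)\cap\Gamma_{k,N}$ is an irreducible subvariety of codimension $|\lm|$ if $\lm$ fits in a $k\times(N-k)$ rectangle, and is empty otherwise. We write $\sigma_\lm$ for its cohomology class.

The assignments $s_\lm\mapsto\sigma_\lm$ and $\groth_\lm\mapsto[\OO_{\Omega_\lm}]$ define ring homomorphisms to $H^\star(\Gamma_{k,N})$ and $K^0(\Gamma_{k,N})$, respectively \cite{buch}. They extend to power series, since they kill all terms of large degree. We denote the image of a symmetric function $f$ again by $f$. By \cite{kleiman}, the class of an irreducible subvariety is a nonnegative combination of the $\sigma_\lm$.

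For $k'\le k$ and $q\le N-k$, the planes $\Lambda$ with $\CC^{k-k'}\subseteq\Lambda\subseteq\CC^{k+q}$ form a copy of $\Gamma_{k',k'+q}$ inside $\Gamma_{k,N}$. Restriction to this copy commutes with the homomorphisms above.

\subsection{General translates}\label{sec:translates}

We use the following standard form of Kleiman's transversality theorem.

\begin{lemma}\label{lem:general}
Let $Y,Z$ be subvarieties of $\Gamma_{k,N}$. For all $g$ in a dense open subset of $\GL_N$, the following hold.
\begin{itemize}
\item[(a)] If $Y'$ and $Z'$ are irreducible components of $Y$ and $Z$, then $gY'\cap Z'$ is empty or has pure codimension $\operatorname{codim}Y'+\operatorname{codim}Z'$.
\item[(b)] The scheme $gY\cap Z$ is reduced.
\item[(c)] The class $[\OO_{gY\cap Z}]\in K^0(\Gamma_{k,N})$ equals $[\OO_Y][\OO_Z]$. If $Z$ is smooth, then the class of $\OO_{gY\cap Z}$ in $K^0(Z)$ is the restriction of $[\OO_Y]$.
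\item[(d)] If $Y$ and $Z$ are irreducible, then all irreducible components of $gY\cap Z$ have the same class in the homology of $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $I=\{(g,z)\in\GL_N\times Z: g^{-1}z\in Y\}$. The map $(g,z)\mapsto(g^{-1}z,z)$ makes $I$ a locally trivial bundle over $Y\times Z$ whose fiber is a parabolic subgroup. So $I$ is reduced, and it is irreducible if $Y$ and $Z$ are. The fiber of $I\to\GL_N$ over $g$ is $gY\cap Z$.

Part (a) is now a dimension count \cite{kleiman}. Part (b) holds because, in characteristic zero, the general fiber of a morphism from a reduced scheme is reduced. For general $g$, the sheaves $\mathrm{Tor}_i(\OO_{gY},\OO_Z)$ vanish for $i>0$ \cite{miller.speyer}, and $\GL_N$ acts trivially on $K$-theory; this gives (c). Finally, if $I$ is irreducible, then monodromy permutes the components of a general fiber transitively. These components therefore lie in one connected family of cycles on $Z$, which gives (d).
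\end{proof}

\section{The Structure Sheaf Class}\label{sec:K}

\subsection{A construction}\label{sec:construction}

Let $G$, $P$, and $\mathcal T$ be as in Theorem~\ref{thm:CPS}. It is tempting to take one general Schubert variety for each tableau and form the union. This has the right cohomology class but the wrong structure sheaf class, because the pieces intersect. Lyndon words supply exactly the extra pieces that compensate.

Fix a total order on $\mathcal T$. A nonempty word $w=T_1\cdots T_m$ in the alphabet $\mathcal T$ is a \newword{Lyndon word} if it is lexicographically smaller than each of its proper nonempty suffixes. For any word, put
\[
|w|=\sum_i|\sh(T_i)|\qquad\text{and}\qquad\groth_w=\prod_i\groth_{\sh(T_i)}.
\]
Only finitely many words have a given value of $|w|$.

\begin{definition}\label{def:VG}
Given a flag $\varphi^{w,i}$ for each Lyndon word $w=T_1\cdots T_m$ and each $1\le i\le m$, let
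\[
V_w=\bigcap_{i=1}^m\Omega_{\sh(T_i)}(\varphi^{w,i})\qquad\text{and}\qquad V_G=\bigcup_{w\text{ Lyndon}}V_w\subseteq\Gamma_k.
\]
\end{definition}

\begin{theorem}\label{thm:exist}
Let $G$ be a claw-free incomparability graph and let $k\ge1$. For a sufficiently general choice of flags, the following holds for every $N>k$. The set $V_G\cap\Gamma_{k,N}$ is a subvariety with structure sheaf class $\KX_G$. Its components have codimension at least $n$, and those of codimension $n$ have total cohomology class $X_G$.
\end{theorem}
\begin{proof}
We first prove an identity of symmetric functions, and then show that it is the inclusion--exclusion formula for $V_G$.

Every word factors uniquely as a weakly decreasing product of Lyndon words \cite{CFL}. Together with Theorem~\ref{thm:CPS}, this gives
\[
\frac1{1-\KX_G}=\sum_{\text{all words }w}\groth_w=\prod_{w\text{ Lyndon}}\frac1{1-\groth_w}.
\]
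Inverting yields the following instance of Witt's identity:
\begin{equation}\label{eq:witt}
1-\KX_G=\prod_{w\text{ Lyndon}}(1-\groth_w).
\end{equation}

List the Lyndon words as $w_1,w_2,\dots$ with $|w_1|\le|w_2|\le\cdots$, and put $Y_m=V_{w_1}\cup\dots\cup V_{w_m}$, with $Y_0=\emptyset$. We choose the flags one at a time, in this order. When we reach a letter of $w_m$, let $Z$ be the intersection of the Schubert varieties already chosen for $w_m$ (so $Z=\Gamma_k$ at the first letter). We require that, in every $\Gamma_{k,N}$, the new Schubert variety be a general translate, in the sense of Lemma~\ref{lem:general}, with respect to both $Z$ and $Y_{m-1}\cap Z$. These are countably many dense open conditions, each involving finitely many coordinates of the flag. Coordinates that are algebraically independent over a suitable countable field satisfy all of them.

Now fix $N$, and intersect everything with $\Gamma_{k,N}$. By repeated use of Lemma~\ref{lem:general}, the scheme $V_{w_m}$ is reduced, it is empty or has pure codimension $|w_m|$, and
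\[
[\OO_{V_{w_m}}]=\groth_{w_m},\qquad[\OO_{Y_{m-1}\cap V_{w_m}}]=[\OO_{Y_{m-1}}]\,\groth_{w_m}.
\]
The ideal sheaf of $Y_m$ is the intersection of those of $Y_{m-1}$ and $V_{w_m}$, so there is an exact sequence
\[
0\to\OO_{Y_m}\to\OO_{Y_{m-1}}\oplus\OO_{V_{w_m}}\to\OO_{Y_{m-1}\cap V_{w_m}}\to0.
\]
Hence $1-[\OO_{Y_m}]=(1-[\OO_{Y_{m-1}}])(1-\groth_{w_m})$. Once $|w_m|>k(N-k)$, the piece $V_{w_m}$ is empty and $\groth_{w_m}$ maps to zero. Therefore $V_G=Y_m$ for large $m$, and $[\OO_{V_G}]=\KX_G$ by Equation~\eqref{eq:witt}.

The pieces of codimension $n$ come from the single tableaux with $n$ cells. They are distinct Schubert varieties, and their total class is the lowest-degree part of the expansion in Theorem~\ref{thm:CPS}, namely $X_G$.
\end{proof}

\begin{example}
If $G$ is a single vertex, then $\KX_G=\sum_{j\ge1}e_j=\sum_{m\ge1}2^{m-1}\groth_{1^m}$. In codimensions $1$ and $2$, the variety $V_G$ has one translate of $\Omega_1$ and two translates of $\Omega_{11}$. In codimension $3$, it has four translates of $\Omega_{111}$, together with two intersections of the form $\Omega_1\cap\Omega_{11}$.
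\end{example}

\begin{remark}
The proof works for any expansion of $\KX_G$ as a sum of products of Grothendieck functions. By Hikita's theorem \cite{hikita} and Equations~\eqref{eq:clan} and~\eqref{eq:e}, there is such an expansion using only the functions $\groth_{1^m}$. So $V_G$ can be built from special Schubert varieties alone. (The failure of this positivity for $P_3$, reported in \cite[Section~4.1]{CPS}, occurs when the signs in Equation~\eqref{eq:groth} are omitted.) Lyndon factorizations were earlier applied to $\KX_G$, for a different purpose, by L.~Pierson \cite{pierson}.
\end{remark}

\subsection{No solution is equidimensional}\label{sec:notpure}

In the rest of Section~\ref{sec:K}, the graph $G$ is arbitrary. In view of Brion's theorem, we also consider the \newword{alternating Kromatic symmetric function}
\[
\KX_G^-=(-1)^n\KX_G(-x_1,-x_2,\dots),
\]
which again has lowest-degree part $X_G$.

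For $m\le k$, let $L_m\cong\PP^m$ be the copy of $\Gamma_{m,m+1}$ in $\Gamma_{k,N}$. Then $K^0(L_m)=\mathbb Z[h]/(h^{m+1})$, where $h=1-[\OO(-1)]$ is the class of a hyperplane. Define
\[
R_G(u)=\sum_{j\ge n}r_ju^j,\qquad\text{where}\quad r_j=\sum_{\alpha:\ \sum_v\alpha(v)=j}\frac{\ao(C_\alpha(G))}{\alpha!}.
\]
Every $r_j$ with $j\ge n$ is positive.

\begin{lemma}\label{lem:restrict}
The restrictions of $\KX_G$ and $\KX^-_G$ to $L_m$ are the truncations of
\[
f(h)=R_G\Bigl(\frac h{1-h}\Bigr)\qquad\text{and}\qquad f^-(h)=(-1)^nR_G\Bigl(\frac{-h}{1-h}\Bigr),
\]
respectively. The series $f$ is never a polynomial. The series $f^-$ is not a polynomial if $G$ has an edge.
\end{lemma}
\begin{proof}
Restriction sends $\groth_{1^j}$ to $h^j$. By Equation~\eqref{eq:e}, it sends $e_j$ to $u^j$, where $u=h/(1-h)$. So for any graph $H$ on $j$ vertices, it sends $X_H$ to $\ao(H)u^j$. Both formulas now follow from Equation~\eqref{eq:clan}.

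All coefficients of $f$ from degree $n$ onward are positive. Suppose that $f^-$ is a polynomial. Then $R_G(u)=(-1)^nf^-(-u/(1-u))$ has coefficients of polynomial growth. If $G$ has an edge, give its two ends the weight $s$ and all other vertices the weight $1$. The resulting clan graph has a clique of size $2s$, and each ordering of this clique extends to an acyclic orientation. Hence $r_{2s+n-2}\ge\binom{2s}{s}$, which grows exponentially, a contradiction.
\end{proof}

\begin{theorem}\label{thm:notpure}
Let $G$ be any graph, and let $N>k\ge n+1$. Every subvariety $W\subseteq\Gamma_{k,N}$ with $[\OO_W]=\KX_G$ has an irreducible component of codimension $n$ and another of codimension $n+1$. In particular, $W$ is not irreducible.
\end{theorem}
\begin{proof}
Let $Y=gW\cap L_{n+1}$ for general $g$. By Lemmas~\ref{lem:general} and~\ref{lem:restrict}, the scheme $Y\subseteq\PP^{n+1}$ is reduced and
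\[
[\OO_Y]=r_nh^n+(r_{n+1}+nr_n)h^{n+1}.
\]
The first term of this expansion records the codimension and the degree of $Y$. So $Y$ is the disjoint union of a reduced curve $C$ of degree $r_n$ and some number $z$ of points. Each $h^j$ with $j\le n+1$ has Euler characteristic $1$, so
\[
\chi(\OO_C)+z=r_n+(r_{n+1}+nr_n).
\]
Since $C$ is reduced, $h^0(\OO_C)$ is its number of connected components. Thus $\chi(\OO_C)\le h^0(\OO_C)\le r_n$, and therefore $z>0$. By Lemma~\ref{lem:general}(a), the curve and the isolated points come from components of $W$ of codimensions $n$ and $n+1$, respectively.
\end{proof}

\subsection{Components of large codimension}\label{sec:unbounded}

The variety $V_G$ has pieces of arbitrarily high codimension. We now show that this is also forced, for either choice of signs.

Call a family of homogeneous ideals, in polynomial rings over $\CC$ with any number of variables, \newword{bounded} if only finitely many tables of graded Betti numbers occur in it. We need two consequences of the solution of Stillman's conjecture.
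\begin{itemize}
\item For fixed $r$ and $d$, the ideals generated by at most $r$ forms of degree at most $d$ form a bounded family (T.~Ananyan--M.~Hochster \cite{AH}).
\item For fixed $j$ and $d$, the unmixed radical ideals of height $j$ and multiplicity $d$ form a bounded family (G.~Caviglia--M.~Chardin--J.~McCullough--I.~Peeva--M.~Varbaro \cite[Section~5]{CCMPV}).
\end{itemize}
Suppose that ideals $I$ and $J$ of a polynomial ring $S$ range over bounded families. By the first fact, so does $I+J$. The long exact Tor sequence of
\[
0\to S/(I\cap J)\to S/I\oplus S/J\to S/(I+J)\to0
\]
then shows that $I\cap J$ does too.

\begin{theorem}\label{thm:unbounded}
Let $F=\KX_G$ for any graph $G$, or let $F=\KX_G^-$ for a graph $G$ with at least one edge. For every $c\ge n$, there is $k_0$ with the following property. If $N>k\ge k_0$, then every subvariety $W\subseteq\Gamma_{k,N}$ with $[\OO_W]=F$ has an irreducible component of codimension greater than $c$.
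\end{theorem}
\begin{proof}
Let $\phi(h)$ be the series that Lemma~\ref{lem:restrict} attaches to $F$. Suppose that $k>c$ and that all components of $W$ have codimension at most $c$. All bounds below depend only on $\phi$ and $c$.

For general $g$, the scheme $Y=gW\cap L_k\subseteq\PP^k$ is reduced, its components have codimension at most $c$, and $[\OO_Y]=\phi\bmod h^{k+1}$. For $j\le c$, let $Y_j$ be the union of its components of codimension $j$.

We first bound the degrees of the $Y_j$. Let $Y'$ be the intersection of $Y$ with a general linear subspace $\PP^c$. It is reduced and has class $\phi\bmod h^{c+1}$, so its Hilbert polynomial is fixed. By Gotzmann's regularity theorem \cite{gotzmann}, $Y'$ is cut out by forms of bounded degree. As they are forms in $c+1$ variables, a bounded number of them suffices. By B\'ezout's inequality \cite[Example~8.4.2]{fulton}, the sum of the degrees of the irreducible components of $Y'$ is bounded. This sum is $\sum_j\deg Y_j$.

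By the facts above, the ideal of each $Y_j$ lies in a bounded family, and hence so does the ideal of $Y$. There is thus a constant $b$ such that $\OO_Y$ has a finite resolution by sums of line bundles $\OO(-i)$ with $0\le i\le b$. Since $[\OO(-i)]=(1-h)^i$, the coefficient of $h^j$ in $\phi$ vanishes for $b<j\le k$. But $\phi$ is not a polynomial, so this is impossible for large $k$.
\end{proof}

If $G$ has no edges, then $\KX_G^-=\bigl(1-\prod_i(1-x_i)\bigr)^n=\groth_1^{\,n}$ is the class of an intersection of $n$ general Pl\"ucker hyperplanes. So $\KX_G^-$ is the structure sheaf class of an irreducible subvariety in all large Grassmannians if and only if $G$ has no edges.

\section{The Cohomology Class}\label{sec:cohomology}

We now drop the condition on structure sheaves altogether, and we allow multiplicities and rescaling. Say that $\Gamma_{k,N}$ is \newword{large} for $G$ if $k\ge n$ and $N-k\ge\max(n,2)$.

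\begin{definition}
The \newword{component number} $\nu(G)$ is the least $K$ such that, in some Grassmannian large for $G$, the class $X_G$ is a positive rational combination of the classes of $K$ irreducible subvarieties. If there is no such $K$, we put $\nu(G)=\infty$. We call $G$ \newword{realizable} if $\nu(G)=1$.
\end{definition}

Gasharov's theorem says precisely that $\nu(G)$ is finite for claw-free incomparability graphs. A topological explanation of the kind proposed in \cite{CPS}, using an irreducible $V_G$, would say that $\nu(G)=1$.

\subsection{A Hodge-theoretic criterion}\label{sec:hodge}

We call a finite sequence $(b_j)$ \newword{log-concave} if it is nonnegative, satisfies $b_j^2\ge b_{j-1}b_{j+1}$, and has no zero lying between two nonzero terms. This property is preserved by reversing the sequence, by restricting it to an arithmetic progression, and by multiplying it by a positive geometric sequence.

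For Grassmannians of $2$-planes, the next proposition is due to Coskun--Ross \cite[Theorem~9.1]{coskun.ross}. We include a proof, since our main theorem depends on it.

\begin{proposition}\label{prop:hodge}
Let $k\ge n$ and $N-k\ge2$, and let $W\subseteq\Gamma_{k,N}$ be irreducible of codimension $n$. Let $b_j$ be the coefficient of $\sigma_{(2^j,1^{n-2j})}$ in $[W]$. Then $(b_0,\dots,b_{\lfloor n/2\rfloor})$ is log-concave.
\end{proposition}
\begin{proof}
Restrict $[W]$ to the copy of $\Gamma_{n,n+2}$. The result is $\sum_jb_j\sigma_{(2^j,1^{n-2j})}$. By Lemma~\ref{lem:general}, this class is either zero or a positive multiple of the class of an irreducible subvariety. Passing to annihilators identifies $\Gamma_{n,n+2}$ with $\Gamma_{2,n+2}$ and transposes partitions. So we may assume that $W\subseteq\Gamma_{2,n+2}$ is irreducible of dimension $n$ and has class $\sum_jb_j\sigma_{(n-j,j)}$. Each $(n-j,j)$ is its own complement in the $2\times n$ rectangle, so $b_j=\int_W\sigma_{(n-j,j)}$.

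Let $E$ be the variety of pairs $(\ell,\Lambda)$ with $\Lambda\in W$ and $\ell$ a line in $\Lambda$. Let $x$ be the hyperplane class pulled back along $(\ell,\Lambda)\mapsto\ell\in\PP^{n+1}$, let $z$ be the pullback of $\sigma_1$, and put $y=z-x$. Both $x$ and $z$ are nef. The class $\sigma_{11}$ pulls back to $xy$, and $x^{m+1}$ pushes forward to $\sigma_m$. Since $\sigma_{(n-j,j)}=\sigma_{11}^j\sigma_{n-2j}$, we get
\[
b_j=\int_Ex^{n+1-j}y^j.
\]
Fix $i$. For $0\le t\le\lfloor n/2\rfloor-i$, define
\[
\tau_t=\int_E(xy)^i\,x^{n+1-2i-t}z^t=\sum_{l=0}^t\binom tlb_{i+l}.
\]

Let $E'\to E$ be the bundle that parametrizes $i$-tuples of hyperplanes of $\CC^{n+2}$ containing $\Lambda$. It is an irreducible projective variety. Let $\xi_1,\dots,\xi_i$ be the hyperplane classes pulled back from the $i$ dual projective spaces. The condition that $\Lambda$ lie in a fixed hyperplane has class $\sigma_{11}$, so
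\[
\tau_t=\int_{E'}\xi_1^{n+1}\cdots\xi_i^{n+1}\,x^{n+1-2i-t}z^t.
\]
All the classes in this product are nef. The Khovanskii--Teissier inequality \cite[Section~1.6]{lazarsfeld} therefore gives $\tau_t^2\ge\tau_{t-1}\tau_{t+1}$.

For $t=1$, this reads $b_{i+1}^2\ge b_ib_{i+2}$. Finally, suppose that $b_i>0=b_{i+1}$. Then $\tau_1=\tau_0>0$ and all $\tau_t\ge\tau_0$, so the inequalities force $\tau_t=\tau_0$ for every $t$. Hence $b_{i+l}=0$ for all $l\ge1$, and there are no internal zeros.
\end{proof}

Suppose that $G$ has no stable set of size $3$. Then $X_G$ involves only shapes with at most two columns, and we write
\[
X_G=\sum_jc_j(G)\,s_{(2^j,1^{n-2j})}.
\]

\begin{corollary}\label{cor:criterion}
Let $G$ have no stable set of size $3$. Then $\nu(G)$ is the least number of rational log-concave sequences with sum $(c_j(G))_j$, and this minimum is attained in every Grassmannian large for $G$. In particular, $G$ is realizable if and only if $(c_j(G))_j$ is log-concave.
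\end{corollary}
\begin{proof}
The lower bound on $\nu(G)$ is Proposition~\ref{prop:hodge}. Conversely, let $(b_j)$ be a nonzero rational log-concave sequence. By \cite[Theorem~9.1]{coskun.ross}, a positive multiple of $\sum_jb_j\sigma_{(n-j,j)}$ is the class of an irreducible subvariety of $\Gamma_{2,n+2}$. By \cite[Section~3]{coskun.ross}, a Schubert expansion that is the class of an irreducible subvariety remains one when $k$ or $N-k$ is increased. Transposing gives the upper bound.
\end{proof}

\subsection{Computing the coefficients}\label{sec:coefficients}

For $1\le t<a$, let $D_{a,t}$ be the clan graph of $P_4$ with weights $(a-t,t,t,a-t)$. It consists of two cliques of size $a$, with $t$ vertices of the first completely joined to $t$ vertices of the second. It is a connected unit interval graph.

\begin{lemma}\label{lem:formulas}
Let $G$ have no stable set of size $3$.
\begin{itemize}
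\item[(a)] Let $m_i$ be the number of $i$-edge matchings in the complement of $G$, and put $M_i=i!\,(n-2i)!\,m_i$. Then
\[
c_j(G)=\sum_{i\ge j}(-1)^{i-j}\binom{n-i-j}{i-j}M_i.
\]
\item[(b)] If $G$ is the clan graph of $P_3$ with weights $(p,m,q)$, then $c_j(G)=0$ for $j>\min(p,q)$, and otherwise
\[
c_j(G)=p!\,m!\,q!\binom{p-j+m}{m}\binom{q-j+m}{m}.
\]
\item[(c)] For $0\le r\le a$, we have
\[
\frac{c_{a-r}(D_{a,t})}{a!^2}=\sum_{i=0}^t\binom ti^2\binom ai^{-2}\ \sum_{s=0}^i(-1)^{i-s}\binom{a-r}{i-s}\binom rs^2.
\]
\end{itemize}
\end{lemma}
\begin{proof}
We use the generating function method of \cite{stanley2}. Give the vertices commuting variables $v_1,\dots,v_n$, and write $\langle\Phi\rangle$ for the coefficient of $v_1\cdots v_n$ in $\Phi$. Let $A=\sum_iv_i$, and let $B=\sum v_iv_j$, summed over nonadjacent pairs of distinct vertices. Each color class is a stable set, so
\[
X_G=\Bigl\langle\prod_i(1+Ax_i+Bx_i^2)\Bigr\rangle.
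\]
Define $\eta_m$ by $\sum_m\eta_mz^m=(1-Az+Bz^2)^{-1}$. If $\theta_1+\theta_2=A$ and $\theta_1\theta_2=B$, then $s_{(n-j,j)}(\theta_1,\theta_2)=B^j\eta_{n-2j}$. The dual Cauchy identity therefore gives
\begin{equation}\label{eq:cj}
c_j(G)=\langle B^j\eta_{n-2j}\rangle.
\end{equation}

For (a), use $\eta_m=\sum_s(-1)^s\binom{m-s}{s}A^{m-2s}B^s$ and $\langle B^iA^{n-2i}\rangle=M_i$.

For (b), let $u_1,u_0,u_2$ be the sums of the variables in the three cliques, in order. Then $A=u_1+u_0+u_2$ and $B=u_1u_2$, so
\[
\frac1{1-Az+Bz^2}=\sum_{s\ge0}\frac{(u_0z)^s}{(1-u_1z)^{s+1}(1-u_2z)^{s+1}}.
\]
Only the monomial $u_1^{p-j}u_0^mu_2^{q-j}$ of $\eta_{n-2j}$ contributes to Equation~\eqref{eq:cj}, and $\langle u_1^pu_0^mu_2^q\rangle=p!\,m!\,q!$.

For (c), let $u_1,u_2$ be the sums of the variables in the two cliques of size $a$. Let $d=\sum v_iv_j$, summed over the edges between them. Then $A=u_1+u_2$ and $B=u_1u_2-d$, so
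\[
\frac1{1-Az+Bz^2}=\sum_{s\ge0}\frac{(dz^2)^s}{(1-u_1z)^{s+1}(1-u_2z)^{s+1}}.
\]
Only terms of equal degree in the variables of the two cliques contribute to Equation~\eqref{eq:cj}. Hence
\[
c_{a-r}=\Bigl\langle(u_1u_2-d)^{a-r}\sum_s\binom rs^2d^s(u_1u_2)^{r-s}\Bigr\rangle.
\]
Now expand in powers of $d$, and use $\langle d^i(u_1u_2)^{a-i}\rangle=\bigl(i!\binom ti(a-i)!\bigr)^2=a!^2\binom ti^2\binom ai^{-2}$.
\end{proof}

\begin{example}\label{ex:small}
The cycle $C_4$ is the incomparability graph of ${\bf2}+{\bf2}$. By Lemma~\ref{lem:formulas}(a),
\[
X_{C_4}=14s_{1111}+2s_{211}+2s_{22}.
\]
Since $2^2<14\cdot2$, the graph $C_4$ is not realizable.

The unit interval graph $D_{a,1}$ consists of two cliques joined by one edge. By Lemma~\ref{lem:formulas}(c),
\[
c_{a-r}(D_{a,1})=(a-1)!^2\,(a^2-a+r^2+r).
\]
With $w=a^2-a$, the values at $r=0,1,2$ are proportional to $w,w+2,w+6$, and $(w+2)^2-w(w+6)=4-2w$. So $D_{a,1}$ is not realizable for $a\ge3$. For $a=3$, the full sequence is $(72,48,32,24)$.
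\end{example}

By Equation~\eqref{eq:clan}, clan graphs are the building blocks of $\KX_G$, and Gasharov's class is closed under taking both clan graphs and induced subgraphs. Very little of this class survives if we ask for irreducible varieties.

\begin{corollary}\label{cor:hereditary}
For a graph $G$, the following are equivalent.
\begin{itemize}
\item[(i)] Every clan graph of every induced subgraph of $G$ is realizable.
\item[(ii)] $G$ has no induced claw, $P_4$, or $C_4$.
\item[(iii)] Each connected component of $G$ is a complete graph or a clan graph of $P_3$.
\end{itemize}
\end{corollary}
\begin{proof}
The claw is not Schur-positive, as its coefficient of $s_{22}$ is $-1$. By Example~\ref{ex:small}, neither $C_4$ nor the clan graph $D_{3,1}$ of $P_4$ is realizable. So (i) implies (ii).

Assume (ii), and take $G$ to be connected. A vertex $v$ of maximum degree is adjacent to all others. Indeed, suppose that $v,u,w$ is an induced path. Since $\deg v\ge\deg u$, some neighbor $v'\ne u$ of $v$ is not adjacent to $u$, and then $v',v,u,w$ induce $P_4$ or $C_4$. Now delete all vertices that are adjacent to all others. The remaining graph has no such vertex, so by the same argument it is empty or disconnected. As $G$ is claw-free, the remaining graph has no stable set of size $3$. It is therefore empty or a disjoint union of two cliques, which gives (iii).

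Property (iii) passes to induced subgraphs and to clan graphs. It thus remains to show that a graph satisfying (iii) is realizable. For a complete graph, only $c_0$ is nonzero. The sequence in Lemma~\ref{lem:formulas}(b) is a product of positive linear functions of $j$ on its support, so it is log-concave. By Corollary~\ref{cor:criterion}, in a Grassmannian large for $G$, each connected component of $G$ is realized by an irreducible subvariety. The function $X_G$ is the product of the functions of the components. Intersecting general translates one at a time, and using Lemma~\ref{lem:general}(d) to pass to one irreducible component at each step, we obtain an irreducible subvariety whose class is a multiple of $X_G$.
\end{proof}

\subsection{Many components}\label{sec:many}

The inequalities in Example~\ref{ex:small} fail only slightly. To force many components, we look for a failure of log-concavity that recurs at many different scales.

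\begin{lemma}\label{lem:scales}
Let $(L_x)_{x\ge0}$ be a real sequence with $L_x\sim C\rho^xx^{-1/2}$, where $C,\rho>0$. For every $K$, there exist $R$ and $\varepsilon>0$ with the following property. No sequence $(c_0,\dots,c_R)$ with $|c_x-L_x|<\varepsilon$ for all $x\le R$ is a sum of $K$ log-concave sequences.
\end{lemma}
\begin{proof}
After dividing by $C\rho^x$, we may assume that $L_x\sim x^{-1/2}$. Choose an even $x_0>0$ such that $\frac12<L_x\sqrt x<2$ for all $x\ge x_0$. Put $Q=1024K^4$ and $R=x_0Q^K$. Choose $\varepsilon$ so small that also $\frac12<c_x\sqrt x<2$ for $x_0\le x\le R$.

Suppose that $c$ is a sum of $K$ log-concave sequences. At each of the $K+1$ points $x_0,x_0Q,\dots,x_0Q^K$, some summand is at least $c/K$. So a single summand $b$ has this property at two of these points, say $x<y$, and $y\ge Qx$. Let $z=(x+y)/2$, which is an integer. Then
\[
\frac1{2K(xy)^{1/4}}\le\sqrt{b_xb_y}\le b_z\le c_z<\frac2{\sqrt z}\le\frac{2\sqrt2}{\sqrt y}.
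\]
This gives $y/x<(4\sqrt2K)^4=Q$, a contradiction.
\end{proof}

Next, we find the limiting behavior of the coefficients for a random graph. The proof counts short augmenting paths, a device familiar from M.~Jerrum--A.~Sinclair \cite{JS}.

\begin{lemma}\label{lem:random}
Fix $\delta\ge0$. Let $H$ be the random bipartite graph with parts $U_1$ and $U_2$ of sizes $a$ and $a+\delta$, in which each edge is present independently with probability $1/2$. Let $G$ be the complement of $H$. As $a\to\infty$, with probability tending to $1$, the graph $H$ is connected and $c_a(G)>0$. Moreover, for each fixed $r$, the ratio $c_{a-r}(G)/c_a(G)$ converges in probability to a number $L_r$, and
\[
L_r\sim C(3+2\sqrt2)^rr^{-1/2}\qquad(r\to\infty)
\]
for some $C>0$ depending on $\delta$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality and a union bound, the following hold with probability tending to $1$:
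\begin{itemize}
\item every vertex of $H$ has degree within $a^{2/3}$ of $a/2$; and
\item for all $S_1\subseteq U_1$ and $S_2\subseteq U_2$, the number of edges between $S_1$ and $S_2$ is within $a^{5/3}$ of $|S_1||S_2|/2$.
\end{itemize}
We assume both, and we take $a$ large. The rest of the argument is deterministic. Any $u\in U_1$ and $v\in U_2$ have an edge between their neighborhoods, so $H$ is connected.

Let $\mathcal M$ be a matching, and let $u\in U_1$ and $v\in U_2$ be unmatched. Let $S_1$ be the set of partners of the matched neighbors of $u$, and let $S_2$ be the set of partners of the matched neighbors of $v$. Augmenting paths from $u$ to $v$ with five edges correspond, through their middle edge, to the edges between $S_1$ and $S_2$ that are not in $\mathcal M$. So if all but $O(1)$ neighbors of $u$ and $v$ are matched, there are $(\frac18+o(1))a^2$ such paths. This applies when $\mathcal M$ is a maximum matching, since then all neighbors of $u$ and $v$ are matched. A maximum matching has no augmenting path, so it must cover $U_1$. That is, $m_a>0$, and so $c_a(G)=M_a>0$.

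Fix $l\ge1$ and put $i=a-l+1$. We count in two ways the pairs $(\mathcal M,\mathcal M')$ of matchings of sizes $i-1$ and $i$ whose symmetric difference is a path with five edges. Given $\mathcal M$, there are $l(l+\delta)$ choices for $(u,v)$, and each gives $(\frac18+o(1))a^2$ paths. Given $\mathcal M'$, we choose the middle edge of the path among the $i$ edges of $\mathcal M'$. We then choose a further matched neighbor of each of its two ends, such that these two neighbors are not matched to each other. This determines the path, and gives $(\frac14+o(1))a^3$ choices in all. Hence
\[
\frac{m_{i-1}}{m_i}=(1+o(1))\frac{2a}{l(l+\delta)}.
\]
Since $n-2i=2l+\delta-2$, it follows that
\[
\frac{M_{i-1}}{M_i}\longrightarrow\frac{2(2l+\delta)(2l+\delta-1)}{l(l+\delta)},\qquad\text{and so}\qquad\frac{M_{a-l}}{M_a}\longrightarrow2^l\binom{2l+\delta}{l}.
\]
By Lemma~\ref{lem:formulas}(a), the ratio $c_{a-r}(G)/c_a(G)$ tends to
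\[
L_r=\sum_{l=0}^r(-1)^{r-l}\binom{r+l+\delta}{r-l}2^l\binom{2l+\delta}{l}.
\]

It remains to estimate $L_r$. Put $\Delta=\sqrt{1-6z+z^2}$. The classical identity
\[
\sum_l\binom{2l+\delta}{l}w^l=\frac1{\sqrt{1-4w}}\Bigl(\frac2{1+\sqrt{1-4w}}\Bigr)^\delta,
\]
applied with $w=2z/(1+z)^2$, gives
\[
\sum_rL_rz^r=\sum_l\binom{2l+\delta}{l}\frac{(2z)^l}{(1+z)^{2l+\delta+1}}=\frac1\Delta\Bigl(\frac2{1+z+\Delta}\Bigr)^\delta.
\]
The expression $1+z+\Delta$ does not vanish, since $(1+z)^2-\Delta^2=8z$ and its value at $z=0$ is $2$. So the only singularity of smallest modulus is an inverse square root at $z=3-2\sqrt2$, with a positive coefficient. Singularity analysis \cite[Chapter~VI]{FS} gives the stated asymptotics.
\end{proof}

For $\delta=0$, the limits $L_r=1,3,13,63,\dots$ are the central Delannoy numbers.

\begin{theorem}\label{thm:main}
Let $K$ be a positive integer.
\begin{itemize}
\item[(a)] There is a connected unit interval graph $G$, in fact a clan graph of $P_4$, with $\nu(G)>K$.
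\item[(b)] Among all claw-free incomparability graphs on the vertex set $\{1,\dots,n\}$, the proportion with $\nu(G)\le K$ tends to $0$ as $n\to\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
In each case, we show that a rescaled subsequence of $(c_j(G))_j$ approaches a sequence to which Lemma~\ref{lem:scales} applies. Proposition~\ref{prop:hodge} then gives $\nu(G)>K$.

(a) Fix integers $t\ge1$ and $0\le x\le t$. In Lemma~\ref{lem:formulas}(c), take $a=tm$ and $r=xm$, and let $m\to\infty$. The inner sum is $r^{2i}/i!^2+O(m^{2i-1})$, while $\binom ai^2\sim a^{2i}/i!^2$. Hence
\[
\lim_{m\to\infty}\frac{c_{a-xm}(D_{a,t})}{a!^2}=\sum_{i=0}^t\binom ti^2\Bigl(\frac xt\Bigr)^{2i}.
\]
As $t\to\infty$ with $x$ fixed, the right side converges, by monotone convergence, to
\[
L_x=\sum_{i\ge0}\frac{x^{2i}}{i!^2}.
\]
This is the modified Bessel function $I_0(2x)$, so $L_x\sim e^{2x}/\sqrt{4\pi x}$. Take $R$ and $\varepsilon$ from Lemma~\ref{lem:scales}. Choose $t\ge R$ large, and then choose $m$ large, so that the numbers $c_{a-xm}(D_{a,t})/a!^2$ are within $\varepsilon$ of $L_x$ for $0\le x\le R$. This subsequence is not a sum of $K$ log-concave sequences, and so neither is $(c_j(D_{a,t}))_j$.

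(b) A \newword{bicolored graph} on $\{1,\dots,n\}$ is an ordered partition of this set into two parts, together with a set of edges between the parts. Their number is
\[
\beta(n)=\sum_i\binom ni2^{i(n-i)}.
\]
Call a bicolored graph \emph{good} if it is connected and its complement $G$ has $\nu(G)>K$.

Choose a bicolored graph uniformly at random. Comparing with the central term of $\beta(n)$, we see that the sizes of the parts differ by $\delta$ with probability at most $2\cdot2^{(1-\delta^2)/4}$. This bound is summable and does not depend on $n$, so it suffices to consider each fixed $\delta$. Given the parts, the edges are independent and have probability $1/2$. By Lemmas~\ref{lem:random} and~\ref{lem:scales}, the graph is then good with probability tending to $1$. Thus there are $(1-o(1))\beta(n)$ good bicolored graphs.

Each good bicolored graph $H$ defines a poset, in which every vertex of the first part lies below its neighbors. This poset has no $3$-element chain, so it is $(\threeone)$-free, and its incomparability graph is the complement of $H$. Distinct good bicolored graphs give distinct posets. By a theorem of M.~Guay-Paquet--A.~Morales--E.~Rowland \cite[Section~4]{GMR}, the total number of $(\threeone)$-free posets on $\{1,\dots,n\}$ is $(1+o(1))\beta(n)$. So only $o(\beta(n))$ of these posets, and hence only $o(\beta(n))$ claw-free incomparability graphs, have $\nu\le K$.

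On the other hand, a connected bipartite graph has exactly two bicolorings. There are therefore at least $(\frac12-o(1))\beta(n)$ claw-free incomparability graphs in total, and the result follows.
\end{proof}

\section{Problems}\label{sec:problems}

\subsection{Paths}

Corollary~\ref{cor:criterion} decides realizability when $G$ has no stable set of size $3$. Beyond this case, the simplest graphs to consider are the paths. The two-column Schur coefficients of $X_{P_4}$ are $(8,4,2)$, and those of $X_{P_5}$ are $(16,12,9)$. Both sequences are geometric, so they satisfy the inequality of Proposition~\ref{prop:hodge} with equality. In particular, $P_4$ is realizable, although $D_{3,1}$ is not.

\begin{problem}
Is every path $P_n$ realizable?
\end{problem}

\subsection{The growth of the component number}

For a claw-free incomparability graph, $\nu(G)$ is at most the number of partitions of $n$. Our lower bounds use only shapes with two columns, and so they can never exceed $\lfloor n/2\rfloor+1$.

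\begin{problem}
How large can $\nu(G)$ be for a unit interval graph on $n$ vertices? In particular, is it bounded by a polynomial in $n$?
\end{problem}

\end{document}
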